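\documentclass[12pt]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}

\title{A short proof of the Fredholm criterion\\
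for nonlocal elliptic problems in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gurevich's criterion for a nonlocal elliptic
problem of order $2m$ in a plane domain to be Fredholm in Sobolev
spaces. Nonlocal terms supported away from the conjugation points are
removed by a homotopy. The remaining operator acts on the quotient of
the Sobolev space by a Kondrat'ev space through one square matrix.
Necessity, sufficiency, and an index formula then follow from a single
exact sequence.
\end{abstract}

\setcounter{tocdepth}{2} \tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\protect\numberline{}Introduction}

A nonlocal boundary condition ties the values of the unknown function on
the boundary to its values elsewhere. Conditions in which a part of the
boundary is shifted into the domain were introduced by Bitsadze and
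Samarskii~\cite{BitzSam}. A typical problem is
\begin{equation}\label{eqIntro}
 \Delta u=f_0\ \text{ in } G,\qquad
 u(y)+b_i u\bigl(\Omega_i(y)\bigr)=f_i(y)\ \text{ on }\Upsilon_i
 \quad(i=1,2),
\end{equation}
where the curves $\Upsilon_1,\Upsilon_2$ bound $G\subset\mathbb R^2$ and
$\Omega_i(\Upsilon_i)\subset G$. If the curves $\Omega_i(\Upsilon_i)$
reach the common ends of $\Upsilon_1$ and $\Upsilon_2$ (the conjugation
points), the nonlocal terms can change the Fredholm property.
Skubachevskii~\cite{SkMs86,SkDu90,SkDu91} developed the theory of such
problems in the weighted spaces $H_a^k$ of Kondrat'ev~\cite{Kondr}.

For the unweighted spaces $W^k$, $k=l+2m$, the basic result is due to
Gurevich \cite[Sec.~4.3]{Gur}; see also the monograph~\cite{GurBook}. It
says that the problem is Fredholm exactly when a model problem with
parameter $\lambda$ has no eigenvalues on the line $\Im\lambda=1-k$. The
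difficulty is that Hardy's inequality fails for $W^1$ in the plane, so
that $H_0^k$ has infinite codimension in $W^k$. In~\cite{Gur},
sufficiency is obtained from a chain of regularizers in Sobolev spaces.
Necessity is proved separately for ``proper'' and ``improper''
eigenvalues, and the first case requires a solvability theory in an
auxiliary space of data \cite[Sec.~3]{Gur}.

\smallskip

We prove the same theorem, under the same hypotheses, from two
observations.

(I) The nonlocal terms supported away from the conjugation points do not
affect the singular (Weyl) sequences of the operator. Hence a homotopy
removes them, and no regularizer has to take them into account.

(II) Up to finite-dimensional spaces, $W^k/H_0^k$ is a tensor product
$Z\otimes E$. Here $Z$ is an infinite-dimensional space of slowly varying
functions of the radius and $E$ consists of homogeneous polynomials of
degree $k-1$. The operator acts on this quotient as $I\otimes M$, where
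$M$ is a \emph{square} matrix. If the cokernel is finite-dimensional,
then $M$ is onto, and hence invertible. The snake lemma therefore
compares the problems in $W^k$ and $H_0^k$ in both directions at once.

No regularizer near the conjugation points is built in Sobolev spaces,
and the type of an eigenvalue plays no role. The analytic results we
quote are local elliptic theory at smooth points and Skubachevskii's
theorem on the constant-coefficient model problem in weighted spaces.
Both are also taken as known in~\cite{Gur}. No lemma of~\cite{Gur} is
used.

\smallskip

Several ingredients come from earlier work. Estimating first in the
interior, then at the smooth boundary, and last at the conjugation points
is Skubachevskii's method~\cite{SkDu91,SkJMAA}; it also appears in
\cite[Sec.~5.1]{Gur}. The homotopy in (I) is used in~\cite{Gur} to
compare indices once the Fredholm property is known. The criterion in
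weighted spaces (Theorem~\ref{thWeighted}) belongs to Skubachevskii's
theory; we prove it for completeness, perturbing the model operator as
in~\cite{GurSk}. Expansions with radius-dependent Taylor coefficients
(Lemma~\ref{lExpansion}) are known from the work of Kondrat'ev and of
Maz'ya and Plamenevskii; see \cite{Kondr,MP}, \cite[Ch.~7]{KMR},
and~\cite{CDN}. The matrix $M$ is equivalent to the algebraic system of
\cite[Sec.~2.2]{Gur}, and for local problems the action on polynomials
is central to Dauge's ``injectivity modulo polynomials''~\cite{Dauge}.
What we add is the use of (I) and (II) to transfer the Fredholm property
itself.

Section~\ref{sectStatement} states the problem, the theorem, and the
quoted results. Observation (I) is proved in Sec.~\ref{sectB2}. Weighted
spaces are treated in Sec.~\ref{sectWeighted}, and observation (II) is
proved in Sec.~\ref{sectQuotient}. The theorem is deduced in
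Sec.~\ref{sectFredholm} and illustrated in Sec.~\ref{sectExample}.

\section{Statement of the Problem and the Main Result}\label{sectStatement}

\subsection{The nonlocal problem}

The setting is that of \cite[Sec.~1]{Gur}. Let $G\subset\mathbb R^2$ be a
bounded domain and let $\cK=\{g_1,\dots,g_N\}\subset\partial G$. The set
$\partial G\setminus\cK$ is a finite union of open $C^\infty$-curves
$\Upsilon_i$. Near $g_j$, after a rigid motion, $G$ is the angle
$K_j=\{r>0,\ |\omega|<\omega_j\}$, $0<\omega_j<\pi$. Its sides
$\gamma_{j1},\gamma_{j2}$ correspond to two of the curves $\Upsilon_i$.
We write $\cO_\delta$ for the open $\delta$-neighborhood of $\cK$ and put
$G_\rho=\{y\in G:\dist(y,\partial G)>\rho\}$.

Let $\bP$ and $B_{i\mu s}$ ($\mu=1,\dots,m$; $s=0,\dots,S_i$) be
differential operators of orders $2m$ and $m_{i\mu}$ with complex
$C^\infty$-coefficients. We assume that $\bP$ is properly elliptic in
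$\bar G$ and that $\{B_{i\mu0}\}_{\mu=1}^m$ covers $\bP$ on
$\bar\Upsilon_i$. Fix an integer $l\ge0$ such that, with $k=l+2m$, all
the numbers $k_{i\mu}=k-m_{i\mu}$ are at least $1$. Let $W^s=W_2^s$ be
the Sobolev spaces and $W^{s-1/2}$ their trace spaces. The space of
\emph{data} is
$$
 \cW^l=W^l(G)\times\prod_{i,\mu}W^{k_{i\mu}-1/2}(\Upsilon_i).
$$
We consider the bounded operators from $W^k(G)$ to $\cW^l$
$$
 \bL^0u=\{\bP u,\ B_{i\mu0}u|_{\Upsilon_i}\},\qquad
 \bL^1=\bL^0+\bB^1,\qquad \bL=\bL^1+\bB^2,
$$
where $\bB^\nu u=\{0,\bB^\nu_{i\mu}u\}$ are the nonlocal terms. The first
of them is
$$
 \bB^1_{i\mu}u=\sum_{s=1}^{S_i}
 \bigl(B_{i\mu s}(\zeta u)\bigr)\bigl(\Omega_{is}(y)\bigr)\big|_{\Upsilon_i}.
$$
Here $\zeta$ is smooth, equals $1$ near $\cK$, and is supported in a small
neighborhood of $\cK$. The $\Omega_{is}$ are smooth nondegenerate
transformations given near the ends of $\Upsilon_i$, and the summands are
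continued by zero to the rest of $\Upsilon_i$.

\begin{condition}\label{condB1}
The transformation $\Omega_{is}$ takes points of $\Upsilon_i$ into $G$
and the ends of $\Upsilon_i$ into $\cK$. Near each end, in the local
coordinates above, it is a rotation composed with an expansion.
\end{condition}

The operator $\bB^2$ is abstract and is subject only to the following
condition.

\begin{condition}\label{condB2}
There are $\varkappa_1>\varkappa_2>0$ and $\rho>0$ such that
\begin{align}
 \|\bB^2_{i\mu}u\|_{W^{k_{i\mu}-1/2}(\Upsilon_i)}
 &\le C\|u\|_{W^k(G\setminus\overline{\cO_{\varkappa_1}})},\label{eqB2a}\\
 \|\bB^2_{i\mu}u\|_{W^{k_{i\mu}-1/2}(\Upsilon_i\setminus
 \overline{\cO_{\varkappa_2}})}&\le C\|u\|_{W^k(G_\rho)}.\label{eqB2b}
\end{align}
\end{condition}

Both conditions are assumed throughout. Since $\Omega_{is}$ takes compact
subsets of $\Upsilon_i$ to compact subsets of $G$, for each $\delta>0$
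there is $\rho>0$ with
\begin{equation}\label{eqB1far}
 \|\bB^1_{i\mu}u\|_{W^{k_{i\mu}-1/2}(\Upsilon_i\setminus
 \overline{\cO_\delta})}\le C_\delta\|u\|_{W^k(G_\rho)}.
\end{equation}

\subsection{Weighted spaces and the model problem}

Let $K$ be the disjoint union of the angles $K_j$. On $G$ we put
$r=\dist(y,\cK)$. For $Q=G$, $K_j$, or $K$, the space $H_a^s(Q)$ is
defined by the norm
$$
 \|u\|^2_{H_a^s(Q)}=\sum_{|\alpha|\le s}\int_Q
 r^{2(a-s+|\alpha|)}|D^\alpha u|^2\,dy,
$$
and $H_a^{s-1/2}$ denotes its trace space. The spaces of data
$\cH_a^l=\cH_a^l(G)$ and $\cH_a^l(K)$ are formed like $\cW^l$. Clearly
$H_0^k(G)\subset W^k(G)$ and $\cH_0^l\subset\cW^l$. In the variables
$\tau=\ln r$ and $\omega$,
\begin{equation}\label{eqStrip}
 u\mapsto r^{a+1-s}u\ \text{ is an isomorphism of } H_a^s(K_j)
 \text{ onto } W^s\bigl(\mathbb R\times(-\omega_j,\omega_j)\bigr).
\end{equation}
In particular, functions vanishing near the vertices are dense, and a
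smooth cutoff $\eta(r/\delta)$ is a multiplier with norm bounded
independently of $\delta$.

Choose $\chi\ge1$ such that all expansion coefficients in
Condition~\ref{condB1} lie in $[1/\chi,\chi]$, and fix a small
$\varepsilon\in(0,1)$. Functions and data supported in
$\cO_{2\chi\varepsilon}$ are identified with functions and data on $K$.
If $u=(u_1,\dots,u_N)$ is supported in $\overline{\cO_\varepsilon}$, then
\begin{equation}\label{eqCorner}
 \bL^1u=\Bigl\{\bP_j(y,D)u_j,\ \sum_{j',s}
 \bigl(B_{j\sigma\mu j's}(y,D)u_{j'}\bigr)(\mathcal G_{j\sigma j's}y)
 \big|_{\gamma_{j\sigma}}\Bigr\}.
\end{equation}
Here $\sigma=1,2$, the operator $B_{j\sigma\mu j's}$ has order
$m_{j\sigma\mu}$ (the order $m_{i\mu}$ of the corresponding curve), and
each $\mathcal G_{j\sigma j's}$ is a rotation composed with an expansion.

The \emph{model operator} $\cL$ is obtained from~\eqref{eqCorner} by
keeping the principal parts and freezing their coefficients at the
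vertices. The operators $\cL:H_a^k(K)\to\cH_a^l(K)$ and
$$
 \bL^1_a=\bL^1:H_a^k(G)\to\cH_a^l
$$
are bounded for every real $a$. We record two immediate properties.
First, for $\delta\le\varepsilon$,
\begin{equation}\label{eqSupport}
 u=0\text{ in }\cO_\delta\quad\Longrightarrow\quad
 \bB^1u,\ \bL^1u,\ \cL u\ \text{ vanish in }\cO_{\delta/\chi}.
\end{equation}
Second, each term of $\bL^1-\cL$ either has lower order or has a
coefficient vanishing at the vertex. Therefore
\begin{equation}\label{eqFreeze}
 \|(\bL^1-\cL)u\|_{\cH_a^l}\le C\|u\|_{H_{a+1}^k}
 \qquad(\supp u\subset\overline{\cO_\varepsilon}).
\end{equation}

We call $\lambda\in\mathbb C$ an \emph{eigenvalue} if
$\cL\bigl(r^{i\lambda}\varphi(\omega)\bigr)=0$ for some nonzero smooth
$\varphi=(\varphi_1,\dots,\varphi_N)$. In~\cite{Gur} the model problem is
split into blocks, one for each orbit of conjugation points. Our
eigenvalues are exactly those of the corresponding operator functions
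$\tilde{\cL}_p(\lambda)$, taken together.

\subsection{The theorem and the results quoted}

\begin{theorem}\label{thMain}
The operator $\bL:W^{l+2m}(G)\to\cW^l$ is Fredholm if and only if there
are no eigenvalues on the line $\Im\lambda=1-l-2m$. In that case
\begin{equation}\label{eqIndex}
 \ind\bL=\ind\bL^1
 =\ind\bL^1_0+\sum_{j,\sigma,\mu}m_{j\sigma\mu}-Nm(2m-1).
\end{equation}
\end{theorem}

The criterion and the first equality in~\eqref{eqIndex} form the theorem
of \cite[Sec.~4.3]{Gur}. The second equality is a by-product of our
proof.

By a \emph{cutoff} we mean a function in $C^\infty(\bar G)$ vanishing near
$\cK$. Let $Y_\delta$ be the subspace of data in $\cW^l$ that vanish in
$\cO_\delta$. We use the following known facts. The first two concern
only the local operator $\bL^0$ away from $\cK$.

\begin{enumerate}
\item[(A)] \emph{Local estimate} \cite{ADN}, \cite[Ch.~X]{Horm63}. If
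$\psi,\psi_1$ are cutoffs and $\psi_1=1$ near $\supp\psi$, then
$$
 \|\psi u\|_{W^k(G)}\le
 C\bigl(\|\psi_1\bL^0u\|_{\cW^l}+\|\psi_1u\|_{W^{k-1}(G)}\bigr).
$$

\item[(B)] \emph{Local regularizer} \cite[Ch.~X]{Horm63},
\cite{Volevich}. For each $\delta>0$ there is a bounded operator
$R_\delta:Y_\delta\to W^k(G)$ such that $R_\delta f=0$ in
$\cO_{\delta/2}$ and the map $f\mapsto\bL^0R_\delta f-f$ is compact.

\item[(C)] \emph{Model problem} \cite[Lemma~2.1, Theorem~2.1]{SkDu90}.
The set of eigenvalues is discrete. If none of them lies on the line
$\Im\lambda=a+1-k$, then $\cL:H_a^k(K)\to\cH_a^l(K)$ is an isomorphism.

\item[(D)] \emph{Fredholm theory} \cite[Sec.~19.1]{Horm3}. Let $A$ be a
bounded operator between Hilbert spaces. A sequence $u_n$ is
\emph{singular} for $A$ if $u_n\to0$ weakly, $\inf\|u_n\|>0$, and
$Au_n\to0$. The operator $A$ has no singular sequences if and only if
its kernel is finite-dimensional and its image is closed. The index,
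with values in $\mathbb Z\cup\{-\infty\}$, is constant along a
norm-continuous path of such operators. An image of finite codimension
is always closed.
\end{enumerate}

\section{Nonlocal Terms Supported outside the Conjugation
Points}\label{sectB2}

In this section $X$ is either $W^k(G)$ or $H_a^k(G)$. By~\eqref{eqB2a},
$\bB^2u$ depends only on the values of $u$ outside $\cO_{\varkappa_1}$,
so it is defined on $X$. Let $Y$ be a Hilbert space of data such that
$\bL^1,\bB^2:X\to Y$ are bounded and multiplication by any cutoff is
bounded from $Y$ to $\cW^l$. The two cases needed for
Theorem~\ref{thMain} are $(X,Y)=(W^k(G),\cW^l)$, and
$(X,Y)=(H_a^k(G),\cH_a^l)$ with $\bB^2=0$.

\begin{lemma}\label{lSingular}
Let $t\in[0,1]$, let $u_n\to0$ weakly in $X$, and let
$(\bL^1+t\bB^2)u_n\to0$ in $Y$. Then $\bB^2u_n\to0$ in $Y$, and
$\psi u_n\to0$ in $X$ for every cutoff $\psi$.
\end{lemma}

\begin{proof}
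By (A) and Rellich's theorem, $\psi u_n\to0$ in $X$ whenever
$\psi_1\bL^0u_n\to0$ in $\cW^l$ for a cutoff $\psi_1$ equal to $1$ near
$\supp\psi$. We apply this three times.

1. For $\psi_1\in C_0^\infty(G)$ we have $\psi_1\bB^1=\psi_1\bB^2=0$.
Hence $u_n\to0$ in $W^k(G_\rho)$ for every $\rho>0$. By~\eqref{eqB1far},
$\psi_1\bB^1u_n\to0$ for every cutoff $\psi_1$.

2. If $\psi_1$ vanishes near $\overline{\cO_{\varkappa_2}}$, then also
$\psi_1\bB^2u_n\to0$ by~\eqref{eqB2b}, and so $\psi_1\bL^0u_n\to0$. Since
$\varkappa_2<\varkappa_1$, we obtain $\psi u_n\to0$ for a cutoff $\psi$
equal to $1$ outside $\cO_{\varkappa_1}$. Thus
$\bB^2u_n=\bB^2(\psi u_n)\to0$ in $Y$.

3. Now $\psi_1\bL^0u_n\to0$ for every cutoff $\psi_1$, and therefore
$\psi u_n\to0$ for every cutoff $\psi$.
\end{proof}

\begin{theorem}\label{thB2}
The operators $\bL,\bL^1:X\to Y$ have the same singular sequences. If
one of them is Fredholm, then so is the other, and their indices
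coincide.
\end{theorem}

\begin{proof}
By Lemma~\ref{lSingular}, a sequence singular for one of the operators
$\bL^1+t\bB^2$, $0\le t\le1$, is singular for all of them. If $\bL$ or
$\bL^1$ is Fredholm, then no operator on this path has a singular
sequence. By (D) the index is constant on the path, and hence finite.
\end{proof}

\section{Nonlocal Problems in Weighted Spaces}\label{sectWeighted}

\subsection{Slowly varying factors}

Put $\vartheta=r\,d/dr=d/d\tau$. For $c\in C^\infty(0,\infty)$, let
$$
 \|c\|_*^2=\int_0^\infty|c(r)|^2\,\frac{dr}r,\qquad
 [c]=\sum_{\nu=1}^k\|\vartheta^\nu c\|_*.
$$
Denote by $\cC$ the space of those $c$ which vanish for $r\ge\varepsilon$
and have $[c]<\infty$. Note that $\|c\|_*$ may be infinite. The next lemma
says that multiplication by $c\in\cC$ almost commutes with the nonlocal
operator.

\begin{lemma}\label{lSlow}
Let $1\le s\le k$ and $V=r^{i\lambda}\varphi(\omega)$, where $\varphi$ is
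smooth and $\Im\lambda=a+1-s$. Then, for $c\in\cC$ and $|\alpha|\le s$,
\begin{equation}\label{eqSlow1}
 \|cV\|_{H_{a+1}^s}+\|D^\alpha(cV)-cD^\alpha V\|_{H_a^{s-|\alpha|}}
 \le C[c].
\end{equation}
If $s=k$, then also
\begin{equation}\label{eqSlow2}
 \|\bL^1(cV)-c\,\cL V\|_{\cH_a^l}\le C[c].
\end{equation}
The constant $C$ does not depend on $c$.
\end{lemma}

\begin{proof}
1. By~\eqref{eqStrip}, if $h$ is smooth away from the vertex and
homogeneous of a degree with real part $s'-1-a$, then
\begin{equation}\label{eqHomog}
 \|d(r)h\|_{H_a^{s'}}\le C\sum_{\nu=0}^{s'}\|\vartheta^\nu d\|_*.
\end{equation}
Leibniz' formula gives
$D^\alpha(cV)-cD^\alpha V=\sum_{\nu=1}^{|\alpha|}(\vartheta^\nu c)h_\nu$
with $h_\nu$ homogeneous of degree $i\lambda-|\alpha|$. This bounds the
second term in~\eqref{eqSlow1}. The first term is at most
$C\sum_{\nu=0}^s\|r\vartheta^\nu c\|_*$. It is bounded by $C[c]$ because
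$r<1$ on $\supp c$ and $\|rc\|_*\le\|r\vartheta c\|_*$ by Hardy's
inequality.

2. Let $s=k$. By~\eqref{eqSlow1}, moving $c$ past the derivatives in
$\cL(cV)$ costs at most $C[c]$. In a nonlocal term with expansion
coefficient $\chi'$, we must also replace $c(\chi'r)$ by $c(r)$. The
difference $d(r)=c(\chi'r)-c(r)$ is an increment of $c$ over a step
$\ln\chi'$ in $\tau$, so
$$
 \|d\|_*\le|\ln\chi'|\,\|\vartheta c\|_*,\qquad [d]\le2[c].
$$
By~\eqref{eqHomog}, this replacement costs at most $C[c]$ as well.
Finally, $\|(\bL^1-\cL)(cV)\|_{\cH_a^l}\le C[c]$ by~\eqref{eqFreeze}
and~\eqref{eqSlow1}.
\end{proof}

\subsection{Fredholm solvability in weighted spaces}

\begin{theorem}\label{thWeighted}
The operator $\bL_a^1$ is Fredholm if and only if there are no
eigenvalues on the line $\Im\lambda=a+1-k$.
\end{theorem}

\begin{proof}
1. Suppose that $\cL V=0$, where $V=r^{i\lambda}\varphi(\omega)\ne0$ and
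$\lambda$ lies on the line. Take $0\ne\theta\in C_0^\infty(-2,-1)$ and put
$c_n(r)=n^{-1/2}\theta(n^{-1}\ln r)$. Then $\|c_n\|_*$ is a positive
constant and $[c_n]=O(1/n)$. The functions $c_nV$ have norms in
$H_a^k(G)$ bounded above and below, and their supports shrink to $\cK$.
By~\eqref{eqSlow2}, they form a singular sequence. So $\bL^1_a$ is not
Fredholm.

\smallskip

2. From now on, let the line be free of eigenvalues. Take a smooth
function $\eta=\eta_1(r/\delta)$ equal to $1$ in $\cO_{\delta/2}$ and
supported in $\cO_\delta$, where $\delta\le\varepsilon$. Define
$\cL':H_a^k(K)\to\cH_a^l(K)$ by
$$
 \cL'u=\cL u+(\bL^1-\cL)(\eta u)=\bL^1(\eta u)+\cL\bigl((1-\eta)u\bigr).
$$
By~\eqref{eqFreeze}, $\|\cL'-\cL\|\le C\delta$. By (C), we can fix
$\delta$ so that $\cL'$ is invertible. Then
\begin{equation}\label{eqNear}
 \|u\|_{H_a^k}\le C\|\bL^1u\|_{\cH_a^l}\qquad
 (\supp u\subset\cO_{\delta/2}).
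\end{equation}
Moreover, by~\eqref{eqSupport}, the bounded operator
$Sf=\eta\,(\cL')^{-1}(\eta f)$ from $\cH_a^l$ to $H_a^k(G)$ satisfies
\begin{equation}\label{eqS}
 \bL^1Sf=f\quad\text{in }\cO_{\delta_1},\qquad \delta_1=\delta/(2\chi).
\end{equation}

3. Let $u_n\to0$ weakly and $\bL^1_au_n\to0$. Take a cutoff $\psi$ with
$\supp(1-\psi)\subset\cO_{\delta/2}$. Lemma~\ref{lSingular} (with
$\bB^2=0$) gives $\psi u_n\to0$. Hence
$\bL^1_a\bigl((1-\psi)u_n\bigr)\to0$, and $(1-\psi)u_n\to0$
by~\eqref{eqNear}. Thus $\bL^1_a$ has no singular sequences, so its
kernel is finite-dimensional and its image is closed.

\smallskip

4. Suppose that there is an infinite orthonormal sequence $e_n$
orthogonal to the image. Put $\delta_2=\delta_1/(2\chi)$ and, using
\eqref{eqS}, (B), and~\eqref{eqSupport}, define
$$
 f_n=e_n-\bL^1Se_n\in Y_{\delta_1},\quad u_n=R_{\delta_1}f_n,\quad
 h_n=\bB^1u_n\in Y_{\delta_2},\quad v_n=R_{\delta_2}h_n.
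$$
These four sequences tend weakly to zero. They vanish in a fixed
neighborhood of $\cK$, so their weighted and unweighted norms are
equivalent. By (B),
$$
 \bL^1u_n=f_n+h_n+o(1),\qquad \bL^0v_n=h_n+o(1).
$$
The first component of $h_n$ is zero, so $\bP v_n\to0$. By (A), $v_n\to0$
in every $W^k(G_\rho)$. Now \eqref{eqB1far} and~\eqref{eqSupport} give
$\bB^1v_n\to0$. Consequently $\bL^1(Se_n+u_n-v_n)=e_n+o(1)$, which
contradicts the choice of $e_n$.
\end{proof}

\section{Sobolev Spaces modulo Weighted Spaces}\label{sectQuotient}

\subsection{Expansion at a vertex}

Put $\cC_0=\{c\in\cC:\|c\|_*<\infty\}$ and $Z=\cC/\cC_0$. The vector space
$Z$ is infinite-dimensional. Indeed, functions equal to $|\ln r|^\beta$
near $r=0$, with $0<\beta<1/2$, belong to $\cC$ and are linearly
independent modulo $\cC_0$.

\begin{lemma}\label{lExpansion}
Let $1\le s\le k$.
\begin{enumerate}
\item[\rm(a)] If $c\in\cC$ and $|\alpha|=s-1$, then
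$\|cy^\alpha\|_{W^s(K_j)}\le C[c]$.
\item[\rm(b)] Every $u\in W^s(K_j)$ can be written near the vertex as
\begin{equation}\label{eqExpansion}
 u=q(y)+\sum_{|\alpha|=s-1}c_\alpha(r)y^\alpha+w,
\end{equation}
where $q$ is a polynomial of degree at most $s-2$ ($q=0$ if $s=1$),
$c_\alpha\in\cC$, and $w\in H_0^s(K_j)$.
\item[\rm(c)] A sum of the form~\eqref{eqExpansion} belongs to $H_0^s$
near the vertex if and only if $q=0$ and all $c_\alpha\in\cC_0$.
\end{enumerate}
The same statements hold for $W^{s-1/2}$ and $H_0^{s-1/2}$ on a side of
$K_j$, with \eqref{eqExpansion} replaced by $q(r)+c(r)r^{s-1}+w$.
\end{lemma}

\begin{proof}
1. Apply~\eqref{eqSlow1} with $a=0$ and $V=y^\alpha$. The $H_1^s$-norm
controls the derivatives of $cy^\alpha$ of order less than $s$ in $L_2$.
The second term controls those of order $s$, which annihilate $y^\alpha$.
This proves (a).

\smallskip

2. In (b) we may assume that $u$ is supported in $\{r<\varepsilon\}$. Let
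first $s=1$. In the variables $(\tau,\omega)$, the derivatives $u_\tau$
and $u_\omega$ are square integrable on the strip. Let $\bar u(\tau)$ be
the mean of $u$ over $\omega$. Put $c=\bar u*\theta$, where
$\theta\in C_0^\infty(-1,0)$ has integral $1$. Then $c=0$ for
$r\ge\varepsilon$, and
$\vartheta^\nu c=\bar u'*\theta^{(\nu-1)}\in L_2(\mathbb R)$ for
$\nu\ge1$. So $c\in\cC$. In $L_2$ of the strip,
$$
 \|u-c\|\le\|u-\bar u\|+\|\bar u-c\|\le C(\|u_\omega\|+\|u_\tau\|),
$$
by Poincar\'e's inequality and the usual bound for mollification. Hence
$u-c\in H_0^1$ by~\eqref{eqStrip}.

\smallskip

3. For general $s$, use step~2 to choose $c_\alpha\in\cC$ with
$\partial^\alpha u-\alpha!\,c_\alpha\in H_0^1$, $|\alpha|=s-1$. The
function $u_1=u-\sum c_\alpha y^\alpha$ belongs to $W^s$ by (a).
By~\eqref{eqSlow1}, its derivatives of order $s-1$ belong to $H_0^1$. Let
$q$ be the Taylor polynomial of $u_1$ of degree $s-2$ at the vertex, which
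exists by Sobolev's embedding theorem. Put $w=u_1-q$ near the vertex.
Hardy's inequality
$$
 \int_0^\varepsilon r^{-2\nu-1}|v|^2\,dr\le
 \frac1{\nu^2}\int_0^\varepsilon r^{1-2\nu}|v'|^2\,dr\qquad(v(0)=0)
$$
can be applied along rays to the derivatives of $w$ of order $s-1-\nu$,
successively for $\nu=1,\dots,s-1$. It shows that $w\in H_0^s$ near the
vertex. This proves (b).

\smallskip

4. The ``if'' part of (c) follows from~\eqref{eqHomog}. Conversely, let
the sum belong to $H_0^s$ near the vertex. Since
$c_\alpha y^\alpha\in H_1^s$ by~\eqref{eqSlow1}, we have $q\in H_1^s$
near the vertex. By~\eqref{eqStrip}, $r^{2-s}q$ is then square integrable
in $(\tau,\omega)$ near $\tau=-\infty$, which forces $q=0$. Now
$\sum c_\alpha(r)(y/r)^\alpha$ is square integrable on the strip. The
functions $(y/r)^\alpha$, $|\alpha|=s-1$, are linearly independent on the
arc. Therefore $\|c_\alpha\|_*<\infty$.

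\smallskip

5. On a side, (a) and (b) follow by taking traces. Step~4 applies
unchanged, because \eqref{eqStrip} and the trace theorem in the strip
give $\|r^{a+1-s}w\|_*\le C\|w\|_{H_a^{s-1/2}}$.
\end{proof}

\subsection{The operator on the quotient}

Let $E$ be the space of vectors $p=(p_1,\dots,p_N)$ of homogeneous
polynomials of degree $k-1$. Let $F$ be the space of data on $K$ whose
components are homogeneous polynomials of degree $l-1$ on the angles
$K_j$ (zero if $l=0$) and multiples of $r^{k-m_{j\sigma\mu}-1}$ on the
sides $\gamma_{j\sigma}$. The model operator restricts to a linear map
\begin{equation}\label{eqM}
 M=\cL|_E:E\to F,\qquad \dim E=Nk=N(l+2m)=\dim F.
\end{equation}
Put
\begin{align*}
 X'&=H_0^k(G)+\operatorname{span}\{cp:\ c\in\cC,\ p\in E\},\\
 Y'&=\cH_0^l+\operatorname{span}\{cf:\ c\in\cC,\ f\in F\}.
\end{align*}
These spaces and their quotients are treated as vector spaces without
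topology, and all tensor products are algebraic.

\begin{lemma}\label{lQuotient}
The subspaces $X'\subset W^k(G)$ and $Y'\subset\cW^l$ have the finite
codimensions
$$
 d_X=\frac{Nk(k-1)}2,\qquad
 d_Y=\frac{Nl(l-1)}2+\sum_{j,\sigma,\mu}(k-m_{j\sigma\mu}-1).
$$
Moreover, $X'/H_0^k(G)\cong Z\otimes E$ and $Y'/\cH_0^l\cong Z\otimes F$.
The operator $\bL^1$ maps $X'$ into $Y'$ and induces the map $I\otimes M$
between these quotients.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lExpansion} at each vertex, to $u$ and to each component
of the data. (If $l=0$, the first component needs no expansion, since
$W^0=H_0^0$.) The polynomials $q$, cut off near the vertices, form
complements to $X'$ and $Y'$; counting their coefficients gives $d_X$ and
$d_Y$. By part (c), the surjection $c\otimes p\mapsto cp$ from
$\cC\otimes E$ to $X'/H_0^k(G)$ has kernel $\cC_0\otimes E$, and likewise
for $Y'$. Finally, $\bL^1H_0^k(G)\subset\cH_0^l$, and \eqref{eqSlow2} with
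$a=0$ and $V=p$ says that $\bL^1(cp)-c\,Mp\in\cH_0^l$.
\end{proof}

\section{Fredholm Solvability in Sobolev Spaces}\label{sectFredholm}

\subsection{Proof of Theorem~\ref{thMain}}

By Theorem~\ref{thB2}, it is enough to consider $\bL^1$. Let
$\bL':X'\to Y'$ be its restriction. Since $d_X$ and $d_Y$ are finite,
$\bL^1$ is Fredholm if and only if $\ker\bL'$ and $\coker\bL'$ are
finite-dimensional; the image is then closed by (D). In that case
$\ind\bL^1=\ind\bL'+d_X-d_Y$. Lemma~\ref{lQuotient} and the snake lemma
give the exact sequence
\begin{multline}\label{eqSnake}
 0\to\ker\bL_0^1\to\ker\bL'\to Z\otimes\ker M\\
 \to\coker\bL_0^1\to\coker\bL'\to Z\otimes\coker M\to0.
\end{multline}

\emph{Sufficiency.} Let the line $\Im\lambda=1-k$ contain no eigenvalues.
Then $\bL_0^1$ is Fredholm by Theorem~\ref{thWeighted}. A nonzero
$p=r^{k-1}\varphi(\omega)$ in $\ker M$ would make $i(1-k)$ an eigenvalue.
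So $M$ is injective, and by~\eqref{eqM} it is bijective. By
\eqref{eqSnake}, the kernel and cokernel of $\bL'$ are isomorphic to those
of $\bL^1_0$. Hence $\bL^1$ is Fredholm. Formula~\eqref{eqIndex} follows
from $d_X-d_Y=\sum m_{j\sigma\mu}-Nm(2m-1)$.

\smallskip

\emph{Necessity.} Let $\bL^1$ be Fredholm. By~\eqref{eqSnake},
$Z\otimes\coker M$ is finite-dimensional. Since $\dim Z=\infty$, the map
$M$ is onto, and by~\eqref{eqM} it is bijective. By~\eqref{eqSnake} again,
$\bL^1_0$ is Fredholm. By Theorem~\ref{thWeighted}, the line
$\Im\lambda=1-k$ contains no eigenvalues. \qed

\subsection{Complements}

The statements accompanying the theorem in \cite[Sec.~4.3]{Gur} follow
from the same lemmas.

\begin{corollary}
The kernel of $\bL$ is always finite-dimensional. The image of $\bL$ is
closed if and only if the line $\Im\lambda=1-k$ contains no eigenvalues.
The same condition is necessary and sufficient for the estimate
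$\|u\|_{W^k(G)}\le C(\|\bL u\|_{\cW^l}+\|u\|_{L_2(G)})$.
\end{corollary}

\begin{proof}
1. By (C) and Theorem~\ref{thWeighted}, there are $a\ge k$ and $a'\le0$
for which $\bL^1_a$ and $\bL^1_{a'}$ are Fredholm. We have continuous
embeddings $W^k(G)\subset H_a^k(G)$ and $\cW^l\subset\cH_a^l$. So
Theorem~\ref{thB2} applies to the pair $(H_a^k(G),\cH_a^l)$ and shows that
the kernel of $\bL$ is finite-dimensional.

2. Let the image of $\bL$ be closed. By (D) and Theorem~\ref{thB2}, the
image of $\bL^1$ is closed too. Adding a finite-dimensional space to it,
we obtain a closed subspace of $\cW^l$ that contains $\cH^l_{a'}$, and
hence all data vanishing near $\cK$. The closure of such data contains
$\cH_0^l$. It contains $Y'$ as well. Indeed, let $c\in\cC$, and let
$\theta$ be smooth, equal to $1$ on $[-1,\infty)$ and to $0$ on
$(-\infty,-2]$. Since $c=o(|\tau|^{1/2})$ as $\tau\to-\infty$, we have
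$[c-\theta(\tau/n)c]\to0$, and Lemma~\ref{lExpansion}(a) applies. Thus
$\bL^1$ is Fredholm, and the line contains no eigenvalues. The converse
is part of Theorem~\ref{thMain}.

3. By Rellich's theorem, the estimate is equivalent to the absence of
singular sequences.
\end{proof}

\begin{remark}
In \cite[Sec.~6.1]{Gur}, for $a>0$, the space $\cH_a^l$ is enlarged by a
finite-dimensional space $\mathcal R_a^l$ so that
$\bL:H_a^k(G)\to\cH_a^l\oplus\mathcal R_a^l$ is bounded.
Theorem~\ref{thB2} with $Y=\cH_a^l\oplus\mathcal R_a^l$ and
Theorem~\ref{thWeighted} show that this operator is Fredholm if and only
if the line $\Im\lambda=a+1-k$ contains no eigenvalues. This is the
theorem of that section.
\end{remark}

\section{Example}\label{sectExample}

Consider problem~\eqref{eqIntro} with real $b_1,b_2$ and $l=0$, as in
\cite[Sec.~9.1]{Gur}. Let both angles have opening $\pi$. Let $\Omega_i$
fix the two conjugation points and, near them, turn $\Upsilon_i$ by
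$\pi/2$ into $G$. Writing $u=\zeta u+(1-\zeta)u$ in the nonlocal terms
gives $\bB^1$ and $\bB^2$. At each vertex, up to the numbering of the
sides,
$$
 M(\alpha y_1+\beta y_2)=
 \bigl((b_1\alpha-\beta)r,\ (b_2\alpha+\beta)r\bigr),
$$
and this block has determinant $b_1+b_2$. If $b_1+b_2=0$, the last
nonzero term of~\eqref{eqSnake} is $Z\oplus Z$, so the problem is not
Fredholm. The nonzero eigenvalues are the nonzero roots of
$$
 \sinh(\pi\lambda/2)\bigl(2\cosh(\pi\lambda/2)+b_1+b_2\bigr)=0.
$$
If $b_1+b_2\ne0$, none of them lies on the line $\Im\lambda=-1$. The
problem is then Fredholm in $W^2(G)$, and $\ind\bL=\ind\bL_0^1-2$.

\end{document}
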